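\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{method}[theorem]{Method}
\newtheorem{situation}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\pD}{{}^{\mathrm{p}}D}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cc}{cc}

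\title{Sharp Betti bounds for hypersurfaces via affine complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan, Zhang and Zhang bounded the total Betti number of a degree $d$
hypersurface in an $n$-dimensional projective variety $X$ by
$3\deg(X)d^n+O(d^{n-1})$, as a consequence of a bound for perverse sheaves.
We give a short proof that uses neither nearby cycles nor characteristic
cycles. It replaces the factor $3$ by the optimal factor $1$, for all
varieties and all perverse sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{situation}
Fix an algebraically closed field $k$ and a prime
$\ell\neq\operatorname{char}k$. The coefficient field $\Lambda$ is a finite
extension of $\mathbf F_\ell$ or of $\mathbf Q_\ell$, or is
$\overline{\mathbf Q}_\ell$. Given a projective variety $X$ of dimension $n$,
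one asks how large
\[
B(Y,\Lambda)=\sum_i\dim \rH^i(Y;\Lambda)
\]
can be when $Y$ runs through all hypersurfaces of degree $d$ in $X$. No
condition is placed on the singularities of $X$ or of $Y$.
\end{situation}

\begin{situation}
For projective space the question goes back to Milnor \cite{Mil} and Thom
\cite{Tho}, and to Katz \cite{Kat01} in positive characteristic. The optimal
leading term in that case is found in \cite{MPT,WZ}. General $X$ was treated by
Pan, Zhang and Zhang \cite{PZZ}.

Their main theorem \cite[Theorem~5.3]{PZZ} concerns a perverse sheaf $\cP$ of
generic rank $r$ on a support of dimension $n$ and degree $\delta$. Up to
$O(d^{n-1})$, it bounds $\dim\rH^{-1}(Y;\cP)$ by $r\delta d^n$. It bounds the
total Betti number $B(Y,\cP)$ by $r\delta d^n$ if $\cP|_Y[-1]$ is perverse, and
by $3r\delta d^n$ in general. For constant coefficients they deduce the leading
term $3\deg(X)d^n$, improved to $\deg(X)d^n$ for irreducible local complete
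intersections.
\end{situation}

\begin{situation}[Betti number bounds]
We obtain all of these statements from one estimate, with a shorter and more
elementary proof. Below, a hypersurface of degree $d$ is the zero locus of a
section of the $d$th power of a fixed very ample line bundle, and $\deg(X)$ is
the sum of the degrees of the reduced $n$-dimensional components of $X$.
\end{situation}

\begin{introthm}[$\Leftarrow$ Theorem~\ref{thm:betti}]\label{thm:A}
For every projective variety $X$ of dimension $n\geq1$,
\[
\sup_{\deg Y=d}B(Y,\Lambda)=\deg(X)\,d^n+O(d^{n-1}).
\]
\end{introthm}

\begin{introthm}[$\Leftarrow$ Theorem~\ref{thm:betti}]\label{thm:B}
Let $\cP$ be a perverse sheaf with $n$-dimensional support on a projective
variety. Let $S_a$ be the $n$-dimensional components of the support, and $r_a$
the generic rank of $\cP$ on $S_a$. There is a constant $C$ such that, for all
$d\geq1$ and all hypersurfaces $Y$ of degree $d$,
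\[
B(Y,\cP)\leq\Bigl(\sum_a r_a\deg S_a\Bigr)d^n+Cd^{n-1}.
\]
\end{introthm}

When the generic rank is $r$, the coefficient of $d^n$ is $r\delta$. Thus
Theorem~\ref{thm:B} contains the three parts of \cite[Theorem~5.3]{PZZ} and
removes the factor $3$ from the last.

\begin{situation}[Uniformity in $\ell$]
The proof also bounds Betti numbers by an explicit sum of Euler
characteristics. This recovers \cite[Theorem~4]{PZZ} with the improved leading
term.
\end{situation}

\begin{introthm}[$\Leftarrow$ Theorem~\ref{thm:uniform}]\label{thm:C}
The upper bound in Theorem~\ref{thm:A} holds with a constant independent of
$\ell$ and $\Lambda$. In Theorem~\ref{thm:B}, one bound serves for all members
of a compatible system of perverse sheaves over a finite field.
\end{introthm}

\begin{situation}[Organization]
Section~\ref{sec:methods} compares the argument with earlier ones.
Sections~\ref{sec:prelim} and~\ref{sec:degen} prove two known consequences of
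Artin vanishing. Section~\ref{sec:main} establishes the main estimate, on the
complement of a hypersurface, and Section~\ref{sec:betti} transfers it to the
hypersurface. Section~\ref{sec:uniform} deals with the constants.
\end{situation}

\section{What makes the proof shorter?}\label{sec:methods}

\begin{method}[Slicing and degeneration \cite{Kat01,Kat03,WZ}]
On an affine variety, the compactly supported cohomology of a perverse sheaf
starts in degree $0$. Weak Lefschetz controls the positive degrees by a
hyperplane section. Katz used this, together with passage to complements, to
bound Betti numbers by Euler characteristics. In degree $0$, the dimension can
only drop under specialization. Wan and Zhang combined the two facts to compare
an arbitrary affine complete intersection with a general one. The method
requires a general member whose Euler characteristic is known.
\end{method}

\begin{method}[Proper degeneration and characteristic classes \cite{PZZ}]
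Pan, Zhang and Zhang treat all perverse sheaves first and then argue by
d\'evissage, an idea that we keep. They work on $Y$ itself, where $\cP|_Y[-1]$
need not be perverse. To reach the missing cohomological degree they prove a
proper degeneration lemma using nearby cycles, and this produces the factor $3$.
The Euler characteristic of a general hypersurface is computed from Saito's
characteristic cycle \cite{Sai17}, which rests on Beilinson's singular support
\cite{Bei16}.
\end{method}

\begin{situation}[The approach taken here]
We make two changes. First, we work on the complement of $Y$. It is affine, and
$\cP$ is perverse on it whatever $Y$ is. Slicing and degeneration therefore
apply directly, with no proper degeneration lemma and no division into cases.

Second, the same degeneration lemma determines the general Euler characteristic
to leading order. Contracting affine space to a point gives the expected
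\emph{lower} bound for every perverse sheaf. Smoothing gives the expected
\emph{upper} bound for the direct image of the constant sheaf on a complete
intersection. Euler characteristics are additive, so the lower bound is attained
by each constituent of that direct image. With finite coefficients, every simple
perverse sheaf is such a constituent. This argument replaces the theory of
characteristic cycles, and to our knowledge it is new.

Its geometric ingredients are classical: deformation to the tangent space, and
enlarging a variety to a complete intersection as in linkage. A related
reduction to hypersurfaces, followed by smoothing, is used for the Weil
conjectures in \cite{Zha}.
\end{situation}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and conventions}

\begin{situation}
Varieties are separated schemes of finite type over an algebraically closed
field, and complexes lie in $D^b_c(-,\Lambda)$. We omit Tate twists and obvious
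restrictions. We write $h^i$ and $h^i_c$ for the dimensions of $\rH^i$ and
$\rH^i_c$, and $B$ and $B_c$ for their sums over $i$. We put
$\chi_c=\sum(-1)^ih^i_c$. These numbers do not change under extension of the
algebraically closed base field. In a family over an irreducible base, $h^i_c$
equals its geometric generic value on a dense open set, by constructibility and
proper base change.

For a form $f$ of degree $d\geq1$ on $\PP^N$, let $U_f=\{f\neq0\}$. It is
affine.
\end{situation}

\begin{definition}
For a complex $\cK$ on $\PP^N$ with $\dim\Supp\cK\leq n$, put
\[
\deg_n(\cK)=\sum_S\deg(S)\sum_i\dim\mathcal H^i(\cK)_{\bar\eta_S}.
\]
Here $S$ runs through the $n$-dimensional integral closed subvarieties of
$\PP^N$, and $\bar\eta_S$ is a geometric generic point of $S$.
\end{definition}

\subsection*{Perverse sheaves}

\begin{situation}
We use the following standard facts from \cite[4.1.1--4.1.3, 4.2.4, 4.3.1]{BBD}.
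\begin{enumerate}[label=(P\arabic*)]
\item (Artin vanishing.) Let $V$ be affine. If $\cK\in\pD^{\leq0}$, then
$\rH^i(V;\cK)=0$ for $i>0$. If $\cK\in\pD^{\geq0}$, then $\rH^i_c(V;\cK)=0$ for
$i<0$.
\item The functor $u_!$ is t-exact if $u$ is affine and quasi-finite. The
functor $u^*[m]$ is t-exact if $u$ is smooth of relative dimension $m$.
\item If a closed immersion $i$ is locally defined by one equation, then
$i^*[-1]$ preserves $\pD^{\geq0}$. (Apply (P2) to the complementary open
immersion $j$ and use the triangle $\cK[-1]\to i_*i^*\cK[-1]\to j_!j^*\cK$.) So
if $W$ is locally cut out by $c$ equations in a smooth $m$-fold, then
$\Lambda_W[m-c]$ lies in $\pD^{\geq0}$, and it is perverse if $\dim W=m-c$.
\item Perverse sheaves have finite length. A simple one has irreducible support
$S$. It is determined by $S$ and by its stalk at $\bar\eta_S$, which is an
irreducible Galois representation of $k(S)$ placed in degree $-\dim S$.
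\end{enumerate}
In particular, if $\dim S=n$, the functor
$\cP\mapsto\cP_S:=\mathcal H^{-n}(\cP)_{\bar\eta_S}$ is exact on perverse
sheaves with support of dimension $\leq n$. Hence $\deg_n$ is additive on these.
\end{situation}

\begin{situation}[The generic slice]
Let $\cP$ be perverse on $\PP^N$, with $N\geq1$. Let $k'$ be an algebraic
closure of the function field of the dual space $\check\PP^N$, and let
$H\subseteq\PP^N_{k'}$ be the generic hyperplane. Define
\[
\cP'=\cP|_H[-1],
\]
extended by zero to $\PP^N_{k'}$. Since $H$ contains no nonempty subvariety
defined over $k$, it lowers the dimension of the support of each nonzero
cohomology sheaf of $\cP$. So $\cP'\in\pD^{\leq0}$, and $\cP'$ is perverse by
(P3).
\end{situation}

The next lemma is a form of the weak Lefschetz theorem of Deligne
\cite[Corollary~A.5]{Kat93}; compare also \cite[Lemma~3.3]{Bei87}. Note that the
same $\cP'$ serves for all $f$.

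\begin{lemma}\label{lem:lefschetz}
For every form $f$ over $k$,
\[
h^1_c(U_f,\cP)\leq h^0_c(U_f,\cP'),\qquad
h^i_c(U_f,\cP)=h^{i-1}_c(U_f,\cP')\quad(i\geq2).
\]
\end{lemma}

\begin{proof}
Let $\cK$ be the extension by zero of $\cP|_{U_f}$ to $\PP^N$. It is perverse by
(P2). Let $p$ and $q$ be the projections of the universal hyperplane to $\PP^N$
and $\check\PP^N$. Choose a point $a\colon\operatorname{Spec}k\to\check\PP^N$
near which $Rq_*p^*\cK$ has lisse cohomology sheaves, and let
$\iota\colon A\to\PP^N$ be the corresponding hyperplane. By proper base change,
\[
h^{i-2}(A,\cK)=h^{i-2}(H,\cK)=h^{i-1}_c(U_f,\cP').
\]
Since $p$ is smooth, $p^!=p^*[2N-2]$. On complexes lisse near $a$ we have
$a^!=a^*[-2N]$. Base change now gives
\[
R\Gamma(A,\iota^!\cK)\simeq a^!Rq_*p^!\cK\simeq a^*Rq_*p^*\cK[-2]
\simeq R\Gamma(A,\cK)[-2].
\]
So the sequence of cohomology with supports in $A$ reads
\[
\rH^{i-1}(\PP^N\setminus A;\cK)\to\rH^{i-2}(A;\cK)\to\rH^i_c(U_f;\cP)
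\to\rH^i(\PP^N\setminus A;\cK).
\]
By (P1), the last term is zero for $i\geq1$ and the first is zero for $i\geq2$.
\end{proof}

\section{The affine degeneration lemma}\label{sec:degen}

The following lemma is due to Katz \cite{Kat03}; see also \cite[Lemma~3.1]{WZ}.

\begin{lemma}\label{lem:degen}
Let $\cU$ be an affine variety with a morphism $\tau\colon\cU\to\Aff^1$, and
suppose that $\cK[1]\in\pD^{\geq0}(\cU)$. Then
\[
h^0_c(\cU_0,\cK)\leq h^0_c(\cU_t,\cK)
\]
for general $t\in k$, and for $t$ the geometric generic point.
\end{lemma}

\begin{proof}
By (P3) and (P1), the fibres of $\tau$ have no compactly supported cohomology in
negative degrees. So $R^i\tau_!\cK=0$ for $i<0$. For $\mathcal R=R^0\tau_!\cK$,
the Leray spectral sequence and (P1) give
\[
\rH^0_c(\Aff^1;\mathcal R)=\rH^0_c(\cU;\cK)=\rH^{-1}_c(\cU;\cK[1])=0.
\]
Thus $\mathcal R$ has no nonzero subsheaf with finite support. It therefore
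embeds in $j_*j^*\mathcal R$, where $j$ is the inclusion of a dense open set on
which it is lisse. Every stalk of $j_*j^*\mathcal R$ is a subspace of the
geometric generic stalk.
\end{proof}

\begin{definition}
For $\cP$ perverse on $\PP^N$, with $f$ running through the forms of degree $d$,
put
\[
\beta_d(\cP)=\max_fB_c(U_f,\cP),\qquad b_d(\cP)=\max_fh^0_c(U_f,\cP).
\]
The maxima exist by constructibility. Let $e_d(\cP)$ be the value of
$\chi_c(U_f,\cP)$ for general $f$. It is additive in short exact sequences.
\end{definition}

\begin{lemma}\label{lem:compare}
The maximum $b_d(\cP)$ is attained by a general form. Each of $\beta_d(\cP)$ and
$e_d(\cP)$ differs from $b_d(\cP)$ by at most $\beta_d(\cP')$.
\end{lemma}

\begin{proof}
Let $f$ be arbitrary and $g$ general. Apply Lemma~\ref{lem:degen} to the affine
variety
\[
\cU=\{(1-t)f+tg\neq0\}\subseteq\PP^N\times\Aff^1
\]
and to the pullback $\cK$ of $\cP$; here $\cK[1]$ is perverse by (P2). This
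proves the first claim. The second follows from it, because (P1) and
Lemma~\ref{lem:lefschetz} give $\sum_{i\neq0}h^i_c(U_f,\cP)\leq\beta_d(\cP')$ for
every $f$.
\end{proof}

\section{Perverse sheaves on hypersurface complements}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cP$ be perverse on $\PP^N$, with $\dim\Supp\cP\leq n$. Then each of
$\beta_d(\cP)$, $b_d(\cP)$ and $e_d(\cP)$ equals $\deg_n(\cP)\,d^n+O(d^{n-1})$.
\end{theorem}

The proof, in \ref{sit:proof}, places $\cP$ between two constant sheaves on
smooth varieties. We need only one computation.

\begin{lemma}\label{lem:smooth}
If $W\subseteq\PP^N$ is closed, smooth and of pure dimension $n$, then
\[
e_d(\Lambda_W[n])=\deg(W)\,d^n+O(d^{n-1}).
\]
\end{lemma}

\begin{proof}
The Euler characteristic of a smooth projective variety is the degree of its top
Chern class \cite[VII, 4.9]{SGA5}. Let $h$ be the hyperplane class. For general
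$f$, Bertini's theorem and the normal bundle sequence give
\[
\chi_c(W\cap U_f,\Lambda)=\int_Wc(T_W)\Bigl(1-\frac{dh}{1+dh}\Bigr)
=\int_W\frac{c(T_W)}{1+dh}.
\]
This is a polynomial in $d$ with leading term $\deg(W)(-d)^n$.
\end{proof}

\begin{situation}[Linear projections]
Let $\cQ$ be perverse on $\PP^N$, and let $\pi$ be a linear projection whose
centre misses $\Supp\cQ$. Then $\pi$ is finite on $\Supp\cQ$, so $\pi_*\cQ$ is
perverse. Since $\pi^{-1}(U_f)=U_{f\circ\pi}$, we have
\begin{equation}\label{eq:proj}
b_d(\pi_*\cQ)\leq b_d(\cQ).
\end{equation}
When the target of $\pi$ is $\PP^n$, we write $\rho(\cQ)=\deg_n(\pi_*\cQ)$ for
the generic rank of $\pi_*\cQ$. It is additive in $\cQ$.
\end{situation}

Let $\cA$ be the extension by zero of $\Lambda[n]$ from $\Aff^n=\{x_0\neq0\}$ to
$\PP^n$. It is perverse by (P2).

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\cQ$ be a perverse sheaf whose support misses the centre of
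$\pi\colon\PP^N\dashrightarrow\PP^n$, where $n\geq1$. Then
$b_d(\cQ)\geq\rho(\cQ)\,b_{d-1}(\cA)$ for $d\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj} we may assume $N=n$. Choose coordinates so that, near the
origin of $\Aff^n$, the complex $\cQ[-n]$ is a lisse sheaf of rank $\rho(\cQ)$.
Given a form $f$ of degree $d-1$, put $V=U_f\cap\Aff^n$ and consider
\[
\mu\colon V\times\Aff^1\to\Aff^n,\qquad(x,t)\mapsto tx.
\]
The complex $\mu^*\cQ[1]$ is perverse: where $t\neq0$ the map $\mu$ is smooth of
relative dimension $1$, and near $t=0$ the complex is a lisse sheaf in degree
$-n-1$. On the fibre $t=0$, the complex $\mu^*\cQ$ is $\Lambda^{\rho(\cQ)}[n]$.
So Lemma~\ref{lem:degen} gives, for some $t\neq0$,
\[
\rho(\cQ)\,h^0_c(U_f,\cA)\leq h^0_c(tV,\cQ).
\]
Now $tV=U_g$ for the degree $d$ form $g=x_0f(x_0,x_1/t,\dots,x_n/t)$, so the
right side is at most $b_d(\cQ)$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
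Suppose that $\Lambda$ is finite and that $\cP$ is a simple perverse sheaf on
$\PP^N$ with support $S$ of dimension $n\geq1$. There exist a linear projection
$\pi\colon\PP^N\dashrightarrow\PP^n$, a perverse sheaf $\cQ$ on $\PP^N$ whose
support misses the centre of $\pi$, and a smooth closed $n$-fold
$W'\subseteq\PP^{N+1}$ over $\overline{k(t)}$, such that:
\begin{enumerate}
\item $\cP$ is a Jordan--H\"older factor of $\cQ$, and $\rho(\cP)=\deg_n(\cP)$;
\item $b_d(\cQ)\leq b_d(\Lambda_{W'}[n])$ for all $d$, and $\rho(\cQ)=\deg W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of $\cQ$.}
Choose a centre of dimension $N-n-1$ that misses both $S$ and the embedded
tangent space at one smooth point of $S$. Take coordinates in which
$\pi=(x_0:\dots:x_n)$. Then $k(S)$ is separable of degree $\deg S$ over
$F=k(\PP^n)$, so $\rho(\cP)=\deg_n(\cP)$.

For $n<i\leq N+1$ we choose a form $g_i(x_0,\dots,x_n,x_i)$ that contains the
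monomial $x_i^{\deg g_i}$ and that, on setting $x_0=1$, becomes a separable
polynomial in $x_i$ over $F$.
\begin{itemize}
\item For $i\leq N$, take the irreducible equation of the image of $S$ under
$(x_0:\dots:x_n:x_i)$. This image avoids $(0:\dots:0:1)$, which gives the
monomial. Setting $x_0=1$ gives the minimal polynomial of $x_i/x_0\in k(S)$ over
$F$, which is separable.
\item For $i=N+1$, use the finiteness of $\Lambda$: the representation $\cP_S$
factors through $\Gal(E/k(S))$ for a finite Galois extension $E$. Write
$E=F(\theta)$, with $\theta\neq0$ integral over $k[\Aff^n]$. The minimal
polynomial $G(T)=T^s+a_1T^{s-1}+\dots+a_s$ of $\theta$ over $F$ has coefficients
in $k[\Aff^n]$. Pick a positive integer $m\geq\max_j\deg a_j$ that is invertible
in $k$. Then $G(x_{N+1}^m)$ is separable and has total degree $ms$. Let
$g_{N+1}$ be its homogenization.
\end{itemize}
Put
\[
W=\{g_{n+1}=\dots=g_{N+1}=0\}\subseteq\PP^{N+1}.
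\]
This set misses $\{x_0=\dots=x_n=0\}$, so it is finite over $\PP^n$ and is a
complete intersection of dimension $n$. Its geometric generic fibre over $\PP^n$
has $\prod\deg g_i$ points. Let $\phi\colon W\to\PP^N$ forget the last
coordinate, and put $\cQ=\phi_*\Lambda_W[n]$. Then $\cQ$ is perverse by (P3) and
(P2), its support misses the centre of $\pi$, and $\rho(\cQ)=\prod\deg g_i$.

\emph{Proof of (1).}
The representation $\cQ_S$ is the space of $\Lambda$-valued functions on the
roots of $G(z^m)$. These roots map equivariantly onto the roots of $G$, among
which the orbit of $\theta$ is a copy of $\Gal(E/k(S))$. So $\cQ_S$ contains the
regular representation of that group, and has $\cP_S$ as a Jordan--H\"older
factor. By (P4) and the exactness of $\cQ\mapsto\cQ_S$, the sheaf $\cP$ is a
Jordan--H\"older factor of $\cQ$.

\emph{Proof of (2).}
Choose forms $g_i'$ on $\PP^{N+1}$, with $\deg g_i'=\deg g_i$, that define a
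smooth complete intersection. Let $\mathcal W\subseteq\PP^{N+1}\times\Aff^1$ be
cut out by the forms $(1-t)g_i+tg_i'$. Its geometric generic fibre $W'$ is a
smooth complete intersection of degree $\prod\deg g_i=\rho(\cQ)$. By (P3),
$\Lambda_{\mathcal W}[n+1]\in\pD^{\geq0}$. Using \eqref{eq:proj}, and then
Lemma~\ref{lem:degen} on $\mathcal W\cap(U_f\times\Aff^1)$ for each $f$, we get
\[
b_d(\cQ)\leq b_d(\Lambda_W[n])\leq b_d(\Lambda_{W'}[n]).\qedhere
\]
\end{proof}

\begin{situation}[Proof of Theorem~\ref{thm:main}]\label{sit:proof}
We use induction on $n$, for all $k$, $N$ and $\Lambda$ at once. If $n=0$, all
three numbers equal $\deg_0(\cP)$. Let $n\geq1$, and write $\approx$ for equality
up to $O(d^{n-1})$. By induction $\beta_d(\cP')\approx0$, so
Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:same}
\beta_d(\cP)\approx b_d(\cP)\approx e_d(\cP)
\end{equation}
for every perverse sheaf with support of dimension $\leq n$. It remains to show
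that $e_d(\cP)\approx\deg_n(\cP)d^n$.

Suppose first that $\Lambda$ is finite. Both sides are additive, so we may take
$\cP$ simple. By induction we may assume that its support has dimension exactly
$n$. Take $\pi$, $\cQ$ and $W'$ from Lemma~\ref{lem:upper}. Let
$\cQ_1=\cP,\cQ_2,\dots,\cQ_r$ be the Jordan--H\"older factors of $\cQ$, with
multiplicity, and put
\[
\varepsilon_i(d)=e_d(\cQ_i)-\rho(\cQ_i)\,d^n.
\]
By \eqref{eq:same} and Lemma~\ref{lem:smooth},
\[
b_{d-1}(\cA)\approx e_{d-1}(\cA)
=e_{d-1}(\Lambda_{\PP^n}[n])+e_{d-1}(\Lambda_{\PP^{n-1}}[n-1])\approx d^n,
\]
and likewise $b_d(\Lambda_{W'}[n])\approx\rho(\cQ)\,d^n$. Hence
Lemmas~\ref{lem:lower} and~\ref{lem:upper}, together with \eqref{eq:same}, give
a constant $C$ such that
\[
\varepsilon_i(d)\geq-Cd^{n-1}\ \text{ for all }i,\qquad
\sum_{i=1}^r\varepsilon_i(d)=e_d(\cQ)-\rho(\cQ)\,d^n\leq Cd^{n-1}.
\]
It follows that $|\varepsilon_1(d)|\leq rCd^{n-1}$. Since
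$\rho(\cP)=\deg_n(\cP)$, this is the claim.

Now let $\Lambda$ have characteristic $0$. Write
$\cP=\cP_{\mathcal O}\otimes\Lambda$, where $\cP_{\mathcal O}$ is a constructible
complex on $\Supp\cP$ over the ring of integers $\mathcal O$ of a finite
extension of $\mathbf Q_\ell$. Let $\bar\cP$ be its derived reduction to the
residue field. The stalks of $\cP_{\mathcal O}$ and the complexes
$R\Gamma_c(U_f,\cP_{\mathcal O})$ are perfect over $\mathcal O$ and commute with
both changes of coefficients. Their Euler characteristics are therefore the same
for $\cP$ and for $\bar\cP$, which gives
\[
\deg_n(\cP)=\sum_i(-1)^i\deg_n(\pH^i\bar\cP),\qquad
e_d(\cP)=\sum_i(-1)^ie_d(\pH^i\bar\cP).
\]
The claim follows from the finite case.\qed
\end{situation}

\section{Betti number estimates}\label{sec:betti}

\begin{situation}[Setup]
Let $X\subseteq\PP^N$ be a projective variety, embedded by a very ample line
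bundle $\mathcal L$. We extend complexes on $X$ by zero to $\PP^N$. Below, $Y$ is
the zero locus of any section of $\mathcal L^{\otimes d}$, with $d\geq1$. It may
contain components of $X$.
\end{situation}

\begin{theorem}\label{thm:betti}
Let $\cK$ be a complex on $X$ with $\dim\Supp\cK\leq n$. There is a constant
$C$, independent of $d$ and $Y$, such that
\[
B(Y,\cK)\leq\deg_n(\cK)\,d^n+Cd^{n-1}.
\]
If $n\geq1$ and $\cK$ is a perverse sheaf or an ordinary sheaf, then
$\sup_YB(Y,\cK)=\deg_n(\cK)\,d^n+O(d^{n-1})$.
\end{theorem}

\begin{proof}
If $n=0$, then $B(Y,\cK)\leq\deg_0(\cK)$. Let $n\geq1$. By Serre vanishing there
is a $d_0$ such that, for $d\geq d_0$, every section of $\mathcal L^{\otimes d}$
is the restriction of a form $f$. The finitely many smaller $d$ affect only the
constant, since a section and its $d_0$th power have the same zero set. So let
$Y=X\setminus U_f$.

For perverse $\cP$, the long exact sequence of compactly supported cohomology
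gives
\begin{equation}\label{eq:excision}
\bigl|B(Y,\cP)-B_c(U_f,\cP)\bigr|\leq B(\PP^N,\cP).
\end{equation}
Both assertions for $\cP$ now follow from Theorem~\ref{thm:main}.

For general $\cK$, the perverse truncation triangles give
$B(Y,\cK)\leq\sum_iB(Y,\pH^i\cK)$. Moreover
$\deg_n(\cK)=\sum_i\deg_n(\pH^i\cK)$, because
$(\pH^i\cK)_S=\mathcal H^{i-n}(\cK)_{\bar\eta_S}$. This proves the upper bound.
If $\cK$ is an ordinary sheaf, then $\deg_n(\pH^i\cK)=0$ for $i\neq n$. The same
triangles then give $B(Y,\cK)=B(Y,\pH^n\cK)+O(d^{n-1})$, uniformly in $Y$, which
proves the last assertion.
\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} are the cases $\cK=\Lambda_X$ and
$\cK=\cP$. The case of an ordinary sheaf contains the bounds for constructible
and lisse sheaves in \cite[\S6]{PZZ}.

\section{Uniformity in \texorpdfstring{$\ell$}{l}}\label{sec:uniform}

For $\cP$ perverse on $\PP^N$, put $\cP^{(0)}=\cP$ and
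$\cP^{(j+1)}=(\cP^{(j)})'$. These vanish for $j>\dim\Supp\cP$. Define
\[
M_d(\cP)=e_d(\cP)+2\sum_{j\geq1}e_d(\cP^{(j)}),\qquad
R_d(\cP)=M_d(\cP)+\sum_{j\geq0}M_1(\cP^{(j)}).
\]
If $n\geq1$ and $\dim\Supp\cP\leq n$, Theorem~\ref{thm:main} shows that
$R_d(\cP)=\deg_n(\cP)\,d^n+O(d^{n-1})$. The next lemma uses Katz's Euler
characteristic argument \cite{Kat01}, which was applied to perverse sheaves and
generic flags in \cite[\S7]{PZZ}.

\begin{lemma}\label{lem:explicit}
For every hypersurface $Y\subseteq\PP^N$ of degree $d$, we have
$B(Y,\cP)\leq R_d(\cP)$.
\end{lemma}

\begin{proof}
The forms over $k$ are Zariski dense among the forms over $k'$, so some $f$ over
$k$ is general for both $\cP$ and $\cP'$. Lemmas~\ref{lem:lefschetz}
and~\ref{lem:compare} give
\[
e_d(\cP)+e_d(\cP')=h^0_c(U_f,\cP)-h^1_c(U_f,\cP)+h^0_c(U_f,\cP')\geq b_d(\cP).
\]
So $\beta_d(\cP)\leq e_d(\cP)+e_d(\cP')+\beta_d(\cP')$, and iterating gives
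$\beta_d(\cP)\leq M_d(\cP)$. Cutting $\PP^N_{k'}$ into $H$ and its complement
gives $B(\PP^N,\cP)\leq\beta_1(\cP)+B(\PP^N,\cP')$, whence
$B(\PP^N,\cP)\leq\sum_jM_1(\cP^{(j)})$. Now apply \eqref{eq:excision}.
\end{proof}

Suppose that $X$ is defined over $\mathbf F_q$, and that a field $E$ is embedded
in each of the fields $\overline{\mathbf Q}_{\ell_\alpha}$. A family
$(\cP_\alpha)$ of perverse $\overline{\mathbf Q}_{\ell_\alpha}$-sheaves, defined
over $\mathbf F_q$, is \emph{compatible} if the alternating trace of Frobenius at
each point of each $X(\mathbf F_{q^m})$ lies in $E$ and does not depend on
$\alpha$.

\begin{theorem}\label{thm:uniform}
In the upper bound of Theorem~\ref{thm:betti}, both $\deg_n(\cK)$ and $C$ can be
taken to be the same
\begin{enumerate}
\item for all members $\cK=\cP_\alpha$ of a compatible family of perverse
sheaves, where $k=\overline{\mathbf F}_q$;
\item for $\cK=\Lambda_X$, as $\ell$ and $\Lambda$ vary, where $k$ is arbitrary.
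\end{enumerate}
\end{theorem}

\begin{proof}
As before, it suffices to treat hypersurfaces cut out by forms. For a general
tuple $(f,H_1,\dots,H_j)$ over $k$, consisting of a form of degree $d$ and $j$
hyperplanes, constructibility gives
\begin{equation}\label{eq:euler}
e_d(\cP^{(j)})=(-1)^j\chi_c(U_f\cap H_1\cap\dots\cap H_j,\cP).
\end{equation}

(1) Given two indices, choose a tuple that is general for both. It is defined
over a finite field. The two sheaves have the same $L$-function on
$U_f\cap H_1\cap\dots\cap H_j$. By Grothendieck's trace formula, this is a
rational function of degree $-\chi_c$. So $e_d(\cP_\alpha^{(j)})$ and
$R_d(\cP_\alpha)$ do not depend on $\alpha$. For $n\geq1$ we conclude by
Lemma~\ref{lem:explicit}. For $n=0$ we use $\deg_0=e_d$.

(2) The case $n=0$ is clear. For $n\geq1$, partition $X_{\mathrm{red}}$ into
finitely many smooth connected affine locally closed subvarieties $V_a$. Let
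$\cP_a$ be the extension by zero of $\Lambda_{V_a}[\dim V_a]$, which is perverse
by (P2). Then
\[
B(Y,\Lambda)\leq\sum_aB(Y,\cP_a)\leq\sum_aR_d(\cP_a)=\deg(X)\,d^n+O(d^{n-1}).
\]
For any variety $V$, the number $\chi_c(V,\Lambda)$ is independent of $\ell$ and
$\Lambda$. This is due to Grothendieck for $\mathbf Q_\ell$ (see
\cite[\S1]{Ill}), and follows for other coefficients by reduction as in
\ref{sit:proof}. By \eqref{eq:euler}, the function $\sum_aR_d(\cP_a)$ is
independent of $\ell$ and $\Lambda$ too.
\end{proof}

\begin{remark}[The constant in characteristic numbers]
Nothing above depends on this remark. In \cite{PZZ} the constants are described
through Saito's characteristic class $\cc(\cP)\in\mathrm{CH}_*(\PP^N)$, and our
bound has a closed form in those terms. One has $\chi(\PP^N,\cP)=\int\cc(\cP)$.
Restricting to a general hypersurface of degree $d$ and shifting by $[-1]$
multiplies $\cc$ by $dh/(1-dh)$. See
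\cite[Theorem~7.13, Proposition~7.8]{Sai17} and \cite[Lemma~1.3.7]{Sai21}, and
\cite[\S5]{UYZ} for $\ell$-adic coefficients. It follows that
\[
e_d(\cP^{(j)})=\int\Bigl(\frac{h}{1-h}\Bigr)^j\frac{\cc(\cP)}{1-dh}.
\]
Summing geometric series, we find
\[
M_d(\cP)=\int\frac{\cc(\cP)}{(1-dh)(1-2h)},\qquad R_d(\cP)=M_d(\cP)+M_2(\cP).
\]
Put $\gamma_i=\int h^i\cc(\cP)/(1-2h)$, and let $n=\dim\Supp\cP\geq1$. By
Theorem~\ref{thm:main}, $\gamma_n=\deg_n(\cP)$ and $\gamma_i=0$ for $i>n$.
Lemma~\ref{lem:explicit} becomes
\[
B(Y,\cP)\leq\sum_{i=0}^n\gamma_i\,(d^i+2^i).
\]
So for hypersurfaces of $\PP^N$ one may take
$C=\sum_{i=0}^n(1+2^i)|\gamma_i|$ in Theorem~\ref{thm:B}.
\end{remark}

\end{document}
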